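\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\newcommand\ten{\otimes}
\newcommand\id{\mathrm{id}}
\newcommand\one{\mathbf{1}}
\newcommand\co{\colon\thinspace}
\newcommand\dg{\mathrm{dg}}
\newcommand\per{\mathrm{per}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\HHom{\underline{\mathrm{Hom}}}
\newcommand\End{\mathrm{End}}
\newcommand\Mod{\mathrm{Mod}}
\newcommand\PSh{\mathrm{PSh}}
\newcommand\Sym{\mathrm{Sym}}
\newcommand\oL{\mathbf{L}}
\newcommand\rH{\mathrm{H}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cI{\mathcal{I}}
\newcommand\cT{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
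\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
For a dg functor $\omega$ from a dg category $\cA$ to modules over another dg category, we identify $\cD(\cA)/\ker\omega$ with the derived category of strict comodules of an explicit dg comonad. The base is any commutative ring, and $\omega$ satisfies no finiteness condition. Over a field, we then characterise the stable $\infty$-categories with fibre functor which are derived categories of dg coalgebras, and in characteristic $0$ those which come from commutative dg bialgebras and Hopf algebras. In particular, a tensor category in characteristic $0$ generated by compact dualisable objects is, modulo the kernel of any fibre functor, the derived category of a strict commutative dg Hopf algebra. No $t$-structure is needed, so this applies to motives.
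\end{abstract}

\title[Derived Tannaka duality and dg Hopf algebras]{Derived Tannaka duality: arbitrary fibre functors and dg Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Classical Tannaka duality has two parts. An exact faithful functor to finite-dimensional vector spaces identifies a linear abelian category with the finite-dimensional comodules of a coalgebra \cite[\S 7]{JS}. For a rigid tensor category and a tensor functor, that coalgebra is a commutative Hopf algebra \cite{DM}. Pridham proved a derived form of the first part in \cite[Theorem 2.9]{Pri1}: for a dg functor $\omega$ from a small dg category $\cA$ over a field to finite-dimensional complexes, there is a dg coalgebra $C\simeq\omega^\vee\ten^{\oL}_{\cA}\omega$ with
\[
 \cD(\cA)/\ker\omega\simeq\cD(C).
\]

We remove the hypotheses on the base and on $\omega$ from this theorem, and we prove a derived form of the second part. Infinite families of fibre functors and more general targets were left open in \cite[Remark 2.14]{Pri1}. In the monoidal setting, \cite{Pri1} obtains a dg bialgebra only when $\omega$ is strongly monoidal at the level of complexes, and that bialgebra seldom has an antipode \cite[Remark 1.24]{Pri1}. The dg Hopf algebras of the sequel \cite{Pri2} come from hearts of $t$-structures. Without a $t$-structure, Ayoub \cite{Ayo} constructs a Hopf algebra in the derived category, and Iwanari \cite{Iwa1} a derived affine group scheme. Each has a universal property, but neither construction identifies the representations with a quotient of the original category. Iwanari's reconstruction theorem \cite{Iwa2} assumes generation by wedge-finite objects.

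Our starting point is that a comodule over the bar resolution $D$ of $\cA$ is a retract of its own bar resolution. One can therefore invert the comparison functor by a cobar construction formed with direct sums, and no convergence question arises. For any commutative ring $k$, any dg category $\cB$ and any dg functor $\omega$ from $\cA$ to $\cB$-modules, Theorem \ref{mainthm} gives
\[
 \cD(\cA)/\ker\omega\simeq\cD(T),\qquad T(N)=\HHom_{\cB}(\omega,N)\ten_{\cA}D\ten_{\cA}\omega .
\]
The only conditions are flatness conditions over $k$, which can always be arranged by taking resolutions. When $\omega$ has finite values, the comonad $T$ is given by a dg coalgebra over $\cB$ (Corollary \ref{coringcor}).

Over a field, Theorem \ref{recogthm} determines the exact scope of the duality. A presentable linear $\infty$-category with a fibre functor $\omega$ is $\cD(C)$ for a dg coalgebra $C$ if and only if $\omega$ is conservative and every class in $\rH^*\omega(M)$ comes from an object with finite-dimensional fibre. For a tensor category in characteristic $0$, we can take $C$ to be a commutative dg bialgebra. We can take it to be a commutative dg Hopf algebra if and only if every class comes from a dualisable object. Consequently, if a tensor category $\cT$ is generated by compact dualisable objects, every fibre functor gives a tensor equivalence
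\[
 \cT/\ker\omega\simeq\cD(H)
\]
with $H$ a strict commutative dg Hopf algebra (Corollary \ref{rigidcor}). Example \ref{motex} applies this to Voevodsky's motives. The statements about commutative bialgebras fail over every field of positive characteristic (Example \ref{charpex}).

Section \ref{basesn} proves the comparison over a general base. Section \ref{moritasn} shows that inverting a suitable determinant in a commutative dg bialgebra does not change its derived category (Proposition \ref{locprop}). This is the main step towards the antipode, and needs an argument because quasi-isomorphisms of dg coalgebras need not be Morita equivalences. Section \ref{monsn} strictifies monoidal fibre functors and constructs the Hopf algebra (Theorem \ref{hopfthm}). Section \ref{recogsn} contains the characterisation and the examples. The appendix supplies dg models for tensor $\infty$-categories.

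The Hopf algebra we construct depends on choices, and we do not prove that two choices are joined by a chain of Hopf algebra morphisms. Our monoidal results concern fibre functors to the ground field only; we do not treat Hopf algebroids.

\subsection*{Notational conventions}

We work with cochain complexes over a commutative ring $k$, and suppress Koszul signs. Commutative means graded-commutative. As in \cite{Pri1}, we put $\cA(X,Y)=\HHom_{\cA}(Y,X)$ and $h_X=\cA(X,-)$. The dg category of right $\cA$-modules is $\cC_{\dg}(\cA)$, and $\cC(\cA)$ is its category of closed degree $0$ maps. We use the same notation for right comodules. The bounded complexes of finitely generated projective $k$-modules form $\per_{\dg}(k)$.

We write $\cD(-)$ for the $\infty$-category obtained from $\cC(-)$ by inverting quasi-isomorphisms. A dg functor $\omega\co\cA\to\cC_{\dg}(\cB)$ is a bimodule, and we also write $\omega$ for $-\ten^{\oL}_{\cA}\omega$. A \emph{localisation} is a functor between presentable $\infty$-categories with a fully faithful right adjoint. The quotient $\cD(\cA)/\ker\omega$ is the localisation inverting the maps which $\omega$ inverts; it is equivalent to $(\ker\omega)^{\perp}$. Presheaves $\PSh(-)$ take values in spaces.

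\tableofcontents

\section{Comodules over an arbitrary base}\label{basesn}

\subsection{Universal coalgebras}

Let $\cA$ be a small dg category whose morphism complexes are cofibrant over $k$. The following notion is from \cite[\S 1.2.2]{Pri1}.

\begin{definition}
A \emph{universal coalgebra} is a cofibrant $\cA$-bimodule $D$ with a coassociative $\ten_{\cA}$-coalgebra structure whose counit $\varepsilon\co D\to\cA$ is a quasi-isomorphism. We write $Q$ for the dg comonad $-\ten_{\cA}D$, and $\cC_{\dg}(D)$ for its comodules.
\end{definition}

\begin{example}\label{barex}
Let $\Sigma$ be a groupoid with the same objects as $\cA$, equipped with a functor to $\cA$ which is the identity on objects. Assume that its automorphism groups are finite, with orders invertible in $k$. Let $D$ be the direct sum total complex of the bar construction
\[
 D_n=\underbrace{\cA\ten_{\Sigma}\cA\ten_{\Sigma}\cdots\ten_{\Sigma}\cA}_{n+2},
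\]
with the deconcatenation coproduct. Inserting an identity at one end contracts the augmented complex, so $\varepsilon$ is a quasi-isomorphism. Choosing a skeleton of $\Sigma$ and averaging makes $D_n$ a summand of the cofibrant bimodule
\[
 \bigoplus\cA(-,X_0)\ten\cA(X_0,X_1)\ten\cdots\ten\cA(X_n,-).
\]
Filtering by $n$ shows that $D$ is cofibrant, so it is a universal coalgebra. For discrete $\Sigma$ this is the Hochschild complex of \cite{Pri1}; a similar relative construction appears in \cite{Pri2}.
\end{example}

Fix a universal coalgebra $D$. It is a retract of a bimodule built by attaching shifts of the cells $\cA(-,X)\ten\cA(Y,-)$.

\begin{lemma}\label{cofiblemma}
\begin{enumerate}
\item The maps $M\ten_{\cA}D\to M$ and $D\ten_{\cA}M'\to M'$ are quasi-isomorphisms for all right modules $M$ and left modules $M'$.
\item For every $D$-comodule $E$, the coaction $c\co E\to QE$ is a homotopy equivalence of $\cA$-modules.
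\end{enumerate}
\end{lemma}
\begin{proof}
Since the complexes $\cA(X,Y)$ are cofibrant, the one-sided modules $D(Z,-)$ and $D(-,Z)$ are cofibrant. Their quasi-isomorphisms to $\cA(Z,-)$ and $\cA(-,Z)$ are therefore homotopy equivalences, which gives (1).

The tensor product over $\cA$ of two cells is $\cA(-,X)\ten\cA(Y,X')\ten\cA(Y',-)$, so $D\ten_{\cA}D$ is a cofibrant bimodule. The map $D\ten\varepsilon\co D\ten_{\cA}D\to D$ is a quasi-isomorphism by (1), hence a homotopy equivalence of bimodules. Thus the counit $\varepsilon_{QE}\co QQE\to QE$ is a homotopy equivalence. Now $\varepsilon_Ec=\id$, so $E$ is a retract of $QE$, and by naturality $\varepsilon_E$ is a retract of $\varepsilon_{QE}$. Hence $\varepsilon_E$ is a homotopy equivalence, and so is its section $c$.
\end{proof}

\subsection{The Tannakian comonad}

Let $\cB$ be any small dg category. Let $\omega\co\cA\to\cC_{\dg}(\cB)$ be a dg functor such that each complex $\omega(X)(Y)$ is K-flat over $k$, meaning that tensoring with it preserves acyclicity.

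The conditions on $\cA$ and $\omega$ are vacuous over a field. For arbitrary $k$, dg categories and bimodule, they hold after replacing first the two dg categories and then the bimodule by cofibrant ones.

\begin{definition}
Define dg functors
\begin{align*}
 \Lambda\co\cC_{\dg}(D)&\to\cC_{\dg}(\cB), & E&\mapsto E\ten_{\cA}\omega,\\
 \Gamma\co\cC_{\dg}(\cB)&\to\cC_{\dg}(D), & N&\mapsto\HHom_{\cB}(\omega,N)\ten_{\cA}D.
\end{align*}
Composing the forgetful--cofree and tensor--Hom adjunctions gives $\Lambda\dashv\Gamma$, with unit $\eta$. The \emph{Tannakian comonad} is $T=\Lambda\Gamma$, with comultiplication $\delta=\Lambda\eta\Gamma$.

Let $K\co\cC_{\dg}(D)\to\cC_{\dg}(T)$ send $E$ to $\Lambda E$ with coaction $\Lambda\eta_E$. Put $F=KQ$, so that
\[
 F(M)=M\ten_{\cA}D\ten_{\cA}\omega.
\]
\end{definition}

\begin{lemma}\label{derivedlemma}
The functor $F$ preserves quasi-isomorphisms, and the $\cB$-module underlying $F(M)$ is $M\ten^{\oL}_{\cA}\omega$.
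\end{lemma}
\begin{proof}
The cells of $D$ make $F(M)$ a retract of a module built from shifts of $M(X)\ten\omega(Y)$. These are acyclic when $M$ is, which gives the first claim. By Lemma \ref{cofiblemma}(1), $D\ten_{\cA}\omega\to\omega$ is a quasi-isomorphism, so $F(M)\to M\ten_{\cA}\omega$ is one for cofibrant $M$.
\end{proof}

\subsection{Tannakian comparison}

\begin{definition}
Let $N$ be a $T$-comodule with coaction $\rho$. Define morphisms $\partial^i\co\Gamma T^nN\to\Gamma T^{n+1}N$ of $D$-comodules by
\[
 \partial^0=\eta_{\Gamma T^nN},\qquad
 \partial^i=\Gamma T^{i-1}\delta_{T^{n-i}N}\quad(1\le i\le n),\qquad
 \partial^{n+1}=\Gamma T^n\rho .
\]
They satisfy the coface identities. Let
\[
 G(N)=\bigoplus_{n\ge0}\Gamma T^nN[-n]\in\cC(D)
\]
be the direct sum total complex for the differential $\sum(-1)^i\partial^i$.
\end{definition}

\begin{lemma}\label{cobarlemma}
\begin{enumerate}
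\item The coaction gives a natural morphism $r_N\co N\to KG(N)$ of $T$-comodules, which is a homotopy equivalence of $\cB$-modules.
\item The unit gives a natural morphism $u_E\co E\to GK(E)$ of $D$-comodules, with $K(u_E)=r_{KE}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $r_N$ is the composite of the colinear map $\rho\co N\to K\Gamma N$ with the image under $K$ of the (non-closed) inclusion $\Gamma N\to G(N)$. It is thus colinear, and it is closed because $\delta\rho=T(\rho)\rho$.

Since $\Lambda$ commutes with direct sums, the cone of $r_N$ is the direct sum total complex of $N\to TN\to T^2N\to\cdots$. Let $h\co T^{n+1}N\to T^nN$ be the counit of the outermost $T$. Then $h\partial^0=\id$, and $h\partial^i=\partial^{i-1}h$ for $i>0$. So $h$ is a contracting homotopy, proving (1).

For (2), take $\eta_E\co E\to\Gamma\Lambda E$, included as the term $n=0$. Naturality of $\eta$ gives $\partial^0\eta_E=\partial^1\eta_E$, so this is closed. Its image under $K$ is the coaction of $KE$.
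\end{proof}

\begin{theorem}\label{mainthm}
The functor $F$ induces an equivalence
\[
 \cD(\cA)/\ker\omega\simeq\cD(T)
\]
over $\cD(\cB)$, with inverse induced by $G$. It also induces a quasi-equivalence between the corresponding dg quotients of $\cC_{\dg}(\cA)$ and $\cC_{\dg}(T)$.
\end{theorem}
\begin{proof}
Call a morphism $f$ in $\cC(\cA)$ an $\omega$-equivalence if $F(f)$ is a quasi-isomorphism. By Lemma \ref{derivedlemma}, inverting these gives $\cD(\cA)/\ker\omega$. We omit the forgetful functor $\cC(D)\to\cC(\cA)$ from the notation.

For a $D$-comodule $E$, the coaction $c\co E\to QE$ is colinear. By Lemma \ref{cofiblemma}(2), it induces a natural quasi-isomorphism $K(c)\co K(E)\to F(E)$. With Lemma \ref{cobarlemma}(1), this gives natural quasi-isomorphisms
\[
 N\longrightarrow KG(N)\longrightarrow FG(N)
\]
of $T$-comodules. In particular, $G$ sends quasi-isomorphisms to $\omega$-equivalences.

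For an $\cA$-module $M$, consider the natural maps
\[
 M\xleftarrow{\ \varepsilon\ }QM\xrightarrow{\ u_{QM}\ }GKQ(M)=GF(M).
\]
The first is a quasi-isomorphism. The second is a morphism of $D$-comodules which $K$ sends to the quasi-isomorphism $r_{FM}$. By the previous paragraph, $F$ also sends it to a quasi-isomorphism. Both maps are therefore $\omega$-equivalences, so $F$ and $G$ become mutually inverse when the weak equivalences are inverted.

The dg quotients \cite{Dri} are pretriangulated, and their homotopy categories are those of $\cD(\cA)/\ker\omega$ and $\cD(T)$. A dg functor between pretriangulated dg categories which is an equivalence on $\rH^0$ is a quasi-equivalence.
\end{proof}

\begin{corollary}\label{coringcor}
Suppose that each $\omega(X)$ is a direct summand of a finite iterated cone of shifts of representable $\cB$-modules, and put $\omega^\vee=\HHom_{\cB}(\omega,\cB)$. Then $C=\omega^\vee\ten_{\cA}D\ten_{\cA}\omega$ is a coalgebra in $\cB$-bimodules, and
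\[
 \cD(\cA)/\ker\omega\simeq\cD(C).
\]
In particular, this holds for every $\omega\co\cA\to\per_{\dg}(k)$, with $C$ a dg coalgebra over $k$.
\end{corollary}
\begin{proof}
Here $\HHom_{\cB}(\omega,N)\cong N\ten_{\cB}\omega^\vee$, so $T\cong-\ten_{\cB}C$ as comonads.
\end{proof}

\begin{example}
A family $\{\omega_x\co\cA\to\per_{\dg}(k)\}$ of any size is a dg functor to modules over a disjoint union of copies of $k$. Theorem \ref{mainthm} identifies $\cD(\cA)/\bigcap_x\ker\omega_x$ with $\cD(T)$, where
\[
 T(N)(y)=\Bigl(\prod_xN(x)\ten\omega_x^\vee\Bigr)\ten_{\cA}D\ten_{\cA}\omega_y .
\]
For a finite family, this is the coalgebroid of \cite[Remark 2.14]{Pri1}.
\end{example}

\begin{remark}
For $\cB=k$ a field and $D$ ind-compact, Corollary \ref{coringcor} is \cite[Theorem 2.9]{Pri1}. Berglund and Hess \cite[Theorem 1.2]{BH} prove homotopical descent along a bimodule which is dualisable on one side and homotopy faithfully flat on the other. Theorem \ref{mainthm} assumes neither property.

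Two of the ideas above have been used elsewhere. Direct sum cobar constructions are basic to Koszul duality for coderived categories \cite{Pos,CLM}. Ching and Riehl \cite{CR} use comodules of a cofibrant replacement comonad to obtain models in which every object is cofibrant.
\end{remark}

\section{Morita equivalences of dg coalgebras}\label{moritasn}

For the rest of the paper, $k$ is a field.

\subsection{Finite-dimensional comodules}

For a dg coalgebra $C$, the category $\cC(C)$ has a model structure whose cofibrations are the injections and whose weak equivalences are the quasi-isomorphisms (\cite[Remark 8.2]{Pos}, \cite[Proposition 2.2]{Pri1}). Since $\cC(C)$ is a Grothendieck abelian category, this structure is combinatorial by Smith's theorem \cite[Theorem 1.7]{Bek}. So $\cD(C)$ is presentable, and the forgetful functor to $\cD(k)$ is conservative and preserves colimits. If $C$ is a commutative dg bialgebra, then $\ten_k$ makes $\cD(C)$ presentably symmetric monoidal.

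A morphism $C\to C'$ gives a corestriction functor $\Phi\co\cD(C)\to\cD(C')$, with right adjoint $\Psi$. It is a \emph{Morita equivalence} if $\Phi$ is an equivalence. Since $\Phi$ is conservative, this holds as soon as $\Psi$ is fully faithful.

Let $\cF(C)\subset\cC(C)$ be the ordinary category of finite-dimensional dg comodules. Every dg comodule is the filtered union of its subobjects in $\cF(C)$. The next proof follows Dugger \cite{Dug}.

\begin{lemma}\label{denselemma}
The restricted Yoneda functor $y\co\cD(C)\to\PSh(\cF(C))$ is fully faithful.
\end{lemma}
\begin{proof}
Let $L$ be its left adjoint. For a comodule $N$, the presheaf of sets $\underline N=\Hom(-,N)$ is the filtered colimit of the presheaves represented by finite-dimensional subcomodules. Filtered colimits preserve quasi-isomorphisms, so they are homotopy colimits. Hence the natural map $\underline N\to yN$ is adjoint to an equivalence $L\underline N\to N$.

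Take $N$ fibrant, with a simplicial resolution $N_\bullet$. All comodules are cofibrant, so $|\underline{N_\bullet}|\to|yN_\bullet|\simeq yN$ is an equivalence. The counit $LyN\to N$ is thereby identified with the equivalence $|L\underline{N_\bullet}|\to|N_\bullet|\simeq N$.
\end{proof}

Consider a diagram of categories $\cC(C_i)$ indexed by a directed poset, whose transition functors are left Quillen and preserve finite-dimensionality. The localisations $\PSh(\cF(C_i))\to\cD(C_i)$ commute with the transition functors. Passing to right adjoints and then to limits gives a fully faithful functor
\begin{equation}\label{limeqn}
 \varprojlim_i\cD(C_i)\longrightarrow\varprojlim_i\PSh(\cF(C_i))\simeq\PSh\bigl(\varinjlim_i\cF(C_i)\bigr),
\end{equation}
natural in the diagram.

\begin{lemma}\label{colimlemma}
Let $C=\varinjlim C_i$ be a directed colimit of dg coalgebras whose transition maps are Morita equivalences. Then each $C_i\to C$ is a Morita equivalence.
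\end{lemma}
\begin{proof}
A coaction on a finite-dimensional complex consists of finitely many coefficients subject to finitely many equations. Colinearity of a map is also a finite set of equations. Thus $\varinjlim\cF(C_i)\to\cF(C)$ is an equivalence. Applying \eqref{limeqn} to the map from $(C_i)$ to the constant diagram shows that $\cD(C)\to\varprojlim_j\cD(C_j)\simeq\cD(C_i)$ is fully faithful.
\end{proof}

\subsection{Inverting determinants}

\begin{proposition}\label{locprop}
Let $C\to C'$ be a morphism of commutative dg bialgebras, with $C'=C[s^{-1}]$ as an algebra for a cocycle $s$ of degree $0$. Suppose that there is a $W\in\cF(C)$ such that
\begin{enumerate}
\item the matrix coefficients of $W$ lie in the ideal $sC$;
\item $W$ is non-zero and dualisable in $\cD(C)$.
\end{enumerate}
Then $C\to C'$ is a Morita equivalence.
\end{proposition}
\begin{proof}
We first show that corestriction induces an equivalence
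\begin{equation}\label{teleqn}
 \varinjlim\bigl(\cF(C)\xrightarrow{\ten W}\cF(C)\to\cdots\bigr)\longrightarrow\varinjlim\bigl(\cF(C')\xrightarrow{\ten W}\cF(C')\to\cdots\bigr).
\end{equation}
It is clearly faithful. A coaction on a finite-dimensional complex $N$ is an element $\rho\in\End(N)\ten C$ of degree $0$ with
\[
 \varepsilon(\rho)=\id,\qquad d\rho=0,\qquad\Delta(\rho)-\rho_{12}\rho_{13}=0 .
\]
If $w$ is the coaction on $W$, that on $N\ten W$ is the product $\rho w$.

Let $N\in\cF(C')$. By (1), tensoring with a power of $W$ clears denominators, so we may assume that the coaction lifts to an element $\rho\in\End(N)\ten C$ of degree $0$. The counit equation holds, because the counit of $C$ factors through $C'$. The coefficients of $d\rho$ vanish in $C'$, so they are killed by a power of $s$. Likewise, those of $\Delta(\rho)-\rho_{12}\rho_{13}$ are killed by a power of $s\ten s$. Replacing $\rho$ by $\rho w$ multiplies these two expressions by $w$ and by $w_{12}w_{13}$, whose coefficients are divisible by $s$ and by $s\ten s$. So $\rho w^r$ is a coaction for large $r$, and \eqref{teleqn} is essentially surjective.

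If a chain map $f\co(N,\rho)\to(N',\rho')$ between objects of $\cF(C)$ is $C'$-colinear, then $\rho'f-f\rho$ is killed by a power of $s$. Hence $f\ten W^{\ten r}$ is $C$-colinear for large $r$, and \eqref{teleqn} is full.

Now let $U$ be the dual of $W$ in $\cD(C)$, and write $U$ also for its image in $\cD(C')$. The right adjoint of $-\ten W$ is $-\ten U$. By \eqref{limeqn} and \eqref{teleqn}, the functor
\[
 \Psi_\infty\co\varprojlim\bigl(\cdots\to\cD(C')\xrightarrow{\ten U}\cD(C')\bigr)\longrightarrow\varprojlim\bigl(\cdots\to\cD(C)\xrightarrow{\ten U}\cD(C)\bigr),
\]
given termwise by $\Psi$, is fully faithful. Since $\Phi$ is monoidal and $W$ is dualisable, $\Phi$ commutes with the right adjoints $-\ten U$. This has two consequences for the counit $e_N\co\Phi\Psi N\to N$. First,
\begin{equation}\label{projeqn}
 e_{N\ten U}\simeq e_N\ten U.
\end{equation}
Secondly, the left adjoint of $\Psi_\infty$ and its counit are computed termwise \cite[Corollary 4.7.4.18]{HA}. So $e_N$ is an equivalence whenever $N$ is a term of a tower, and in particular whenever $N\simeq N\ten U$.

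We finish with a swindle. In $\cD(C')$, set
\[
 B=\bigoplus_{a\ge1,\ b\ge0}\bigl(U^{\ten a}\ten W^{\ten b}\bigr)^{\oplus\mathbb N}.
\]
Then $B\ten U$ is a summand of $B$. The triangle identity makes $U$ a summand of $U\ten W\ten U$, so $B$ is also a summand of $B\ten U$. Each of the two objects is equivalent to the sum of two copies of itself. Therefore
\[
 B\simeq B\oplus(B\ten U)\simeq B\ten U .
\]
It follows that $e_{N\ten B}$ is an equivalence for every $N$, and hence so is its retract $e_{N\ten U}$. The complex underlying $U$ has non-zero cohomology, so $-\ten U$ is conservative. By \eqref{projeqn}, $e_N$ is an equivalence. Thus $\Psi$ is fully faithful.
\end{proof}

\begin{definition}
For a finite-dimensional graded vector space $V$, let $O_V=\Sym(V^\vee\ten V)$ be the commutative bialgebra of functions on the monoid $\End(V)$. Let $s_V\in O_V^0$ be the product of the determinants of the two diagonal blocks of the generic matrix, taken with respect to $V=V^{\mathrm{even}}\oplus V^{\mathrm{odd}}$.
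\end{definition}

A supermatrix is invertible exactly when its diagonal blocks are. So $O_V[s_V^{-1}]$ is the Hopf algebra of functions on $\mathrm{GL}(V)$, and $O_V\to O_V[s_V^{-1}]$ is a morphism of bialgebras.

When $V$ is even, $s_V$ is the matrix coefficient of the top exterior power. In general $s_V$ is not grouplike, and we use the following substitute.

\begin{lemma}\label{schurlemma}
If $k$ has characteristic $0$, some tensor power of the $O_V$-comodule $V$ has a non-zero direct summand $W$ whose matrix coefficients lie in $s_VO_V$.
\end{lemma}
\begin{proof}
The Schur functor $S_\lambda$ vanishes on a super vector space of dimension $(p|q)$ if and only if $\lambda_{p+1}>q$ (\cite{BR}, \cite[Corollaire 1.9]{Del}). Let $V$ have dimension $(m|n)$, and let $\lambda$ have $m$ rows of length $n+1$ followed by a row of length $n$. Then $S_\lambda V\ne0$.

Let $g$ be a parity-preserving endomorphism of $V\ten\bar k$ with $s_V(g)=0$. It factors through a space of dimension $(m-1|n)$ or $(m|n-1)$. As $S_\lambda$ vanishes on both, $S_\lambda(g)=0$.

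The odd generators of $O_V$ generate a nilpotent ideal, and the quotient is the polynomial ring of functions on parity-preserving endomorphisms. By the Nullstellensatz, the ideal $J$ generated by the matrix coefficients of $S_\lambda V$ satisfies $J^e\subset s_VO_V$ for some $e$. Take $W=(S_\lambda V)^{\ten e}$.
\end{proof}

\section{Monoidal comparisons}\label{monsn}

\begin{definition}
A \emph{linear category} is a module over $\cD(k)$ in presentable $\infty$-categories and colimit-preserving functors. A \emph{tensor category} is a commutative $\cD(k)$-algebra in the same setting. In either case, a \emph{fibre functor} is a morphism to $\cD(k)$; it need not be conservative.
\end{definition}

A lax symmetric monoidal dg functor is \emph{quasi-strong} if its structure maps, including the unit, are quasi-isomorphisms. If $\cA$ is a symmetric monoidal dg category, Day convolution $\boxtimes$ makes $\cD(\cA)$ a tensor category. A quasi-strong $\omega\co\cA\to\cC_{\dg}(k)$ then induces a fibre functor, and $\cD(\cA)/\ker\omega$ is a tensor category. Here and below we use the fact that quasi-strong functors preserving weak equivalences induce symmetric monoidal functors on $\infty$-categories \cite[\S 3.2]{Hin2}.

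\subsection{Strictifying fibre functors}

\begin{definition}
A pair $(\cA',\omega')$ \emph{covers} $(\cA,\omega)$ if there is a dg functor $\pi\co\cA'\to\cA$ for which $\oL\pi_!\co\cD(\cA')\to\cD(\cA)$ is a localisation, together with a zigzag of natural quasi-isomorphisms between $\omega'$ and $\omega\pi$. The cover is \emph{monoidal} if $\pi$ is strong symmetric monoidal and the zigzag consists of monoidal transformations of lax symmetric monoidal functors.
\end{definition}

A cover induces an equivalence $\cD(\cA')/\ker\omega'\simeq\cD(\cA)/\ker\omega$ over $\cD(k)$, which is a tensor equivalence if the cover is monoidal. It sends images of representable modules to images of representable modules.

\begin{lemma}\label{finitelemma}
Let $\omega\co\cA\to\cC_{\dg}(k)$ be a dg functor with each $\rH^*\omega(X)$ finite-dimensional. Then $(\cA,\omega)$ is covered by a pair $(\cE,\nu)$ with $\nu\co\cE\to\per_{\dg}(k)$. If $\cA$ is symmetric monoidal and $\omega$ is quasi-strong, the cover can be chosen monoidal, with $\nu$ strong symmetric monoidal.
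\end{lemma}
\begin{proof}
The objects of $\cE$ are triples $(X,V,i)$, with $X\in\cA$, $V\in\per_{\dg}(k)$ and $i\co V\to\omega(X)$ a quasi-isomorphism. The complex of maps from $(X,V,i)$ to $(Y,V',i')$ is
\[
 \{(a,f)\in\HHom_{\cA}(X,Y)\oplus\HHom_k(V,V')\ :\ \omega(a)i=i'f\}.
\]
This dg category is essentially small. Let $\pi$ and $\nu$ be the projections to $X$ and to $V$. The maps $i$ form a natural quasi-isomorphism $\nu\to\omega\pi$.

Fix $Y\in\cA$. The complex $\omega(Y)$ is the sum of a finite-dimensional complex and a family of two-dimensional acyclic complexes. So it is a directed union of finite-dimensional subcomplexes $V'$ whose inclusions are quasi-isomorphisms. The maps from $(X,V,i)$ to $(Y,V')$ in $\cE$ are those $a$ with $\omega(a)i(V)\subset V'$, and every $a$ has this property for large $V'$. Hence
\[
 \pi^*h_Y=\varinjlim_{V'}h_{(Y,V')}.
\]
This is a homotopy colimit, and $\oL\pi_!$ sends it to the constant diagram at $h_Y$. So the counit $\oL\pi_!\pi^*\to\id$ is an equivalence on representables. Both functors preserve colimits, so it is an equivalence everywhere, and $\oL\pi_!$ is a localisation.

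In the monoidal case, let $\mu$ be the structure map of $\omega$ and put
\[
 (X,V,i)\boxtimes(Y,V',i')=\bigl(X\boxtimes Y,\ V\ten V',\ \mu\circ(i\ten i')\bigr).
\]
The unit is $\one$ with the unit map $k\to\omega(\one)$. These are objects of $\cE$ because $\omega$ is quasi-strong. The lax monoidal axioms say that the associativity, unit and symmetry constraints of $\cA$ and of $\per_{\dg}(k)$ pair to give morphisms in $\cE$. Then $\pi$ and $\nu$ are strong symmetric monoidal, and $\nu\to\omega\pi$ is monoidal.
\end{proof}

\begin{definition}
A pair $(\cA,\omega)$ is \emph{minimal} if the following hold. The dg category $\cA$ is strictly monoidal and symmetric, with objects the words in a set $S$ and $\boxtimes$ given by concatenation. The dg functor $\omega$ is symmetric monoidal, and sends a word $w=x_1\cdots x_n$ to $V_w=V_{x_1}\ten\cdots\ten V_{x_n}$, where each $V_x$ is finite-dimensional with zero differential.
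\end{definition}

The next lemma is a homotopy transfer for props, in the spirit of \cite{Fre}.

\begin{lemma}\label{minlemma}
In characteristic $0$, every pair $(\cE,\nu)$ with $\nu\co\cE\to\per_{\dg}(k)$ strong symmetric monoidal has a minimal monoidal cover.
\end{lemma}
\begin{proof}
Put $S=\mathrm{Ob}\,\cE$. By Mac Lane's coherence theorem, we may replace $\cE$ by an equivalent category whose objects are the words in $S$, with $\nu(x_1\cdots x_n)=\nu(x_1)\ten\cdots\ten\nu(x_n)$. Choose graded subspaces $V_x\subset\nu(x)$ of cocycles mapping isomorphically to cohomology. Each inclusion $V_w\subset\nu(w)$ is then a quasi-isomorphism.

Let $\Omega=k[t,dt]$. Define $\cA$ to have the same objects as $\cE$, with maps from $w$ to $w'$ the pairs
\[
 a\in\HHom_{\cE}(w,w'),\qquad f\in\HHom_k(\nu w,\nu w')\ten\Omega
\]
such that $f(0)=\nu(a)$ and $f(1)(V_w)\subset V_{w'}$. Composition and $\boxtimes$ are defined componentwise, using the commutative product of $\Omega$. The symmetries are those of $\cE$, with $f$ constant.

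The projection $\pi\co\cA\to\cE$ is surjective on morphisms, since we may take $f=(1-t)\nu(a)$. Its kernel is the kernel of the surjection
\[
 \{f\ :\ f(0)=0\}\longrightarrow\HHom_k(V_w,\nu w'/V_{w'})
\]
induced by evaluation at $1$. The source is acyclic by the polynomial Poincar\'e lemma, and the target is also acyclic. So $\pi$ is a quasi-equivalence.

Define $\omega(w)=V_w$, with $(a,f)$ acting by $f(1)$. Let $\nu_\Omega(w)=\nu(w)\ten\Omega$ with $(a,f)$ acting by $f$, and let $\nu_1(w)=\nu(w)$ with $(a,f)$ acting by $f(1)$. The two evaluations and the inclusion give monoidal quasi-isomorphisms $\nu\pi\leftarrow\nu_\Omega\to\nu_1\leftarrow\omega$.
\end{proof}

\subsection{The Tannakian bialgebra}

Assume that $k$ has characteristic $0$ and that $(\cA,\omega)$ is minimal. Let $\Sigma$ be the groupoid of words in $S$ and permutations of letters, mapping to $\cA$ by the symmetries. Take the universal coalgebra $D$ of Example \ref{barex}. The dg coalgebra $C$ of Corollary \ref{coringcor} is then the total complex of
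\[
 C_n=\omega^\vee\ten_\Sigma\underbrace{\cA\ten_\Sigma\cdots\ten_\Sigma\cA}_{n}\ten_\Sigma\,\omega .
\]

\begin{proposition}\label{bialgprop}
The dg coalgebra $C$ is a commutative dg bialgebra, and $F$ induces a tensor equivalence $\cD(\cA)/\ker\omega\simeq\cD(C)$ over $\cD(k)$. Moreover:
\begin{enumerate}
\item the product and coproduct respect the grading by $n$;
\item $C_0=\bigotimes_{x\in S}O_{V_x}$, a dg subbialgebra with zero differential;
\item the comodule $V_x$ is quasi-isomorphic to $F(h_x)$ for each $x\in S$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write elements of $C_n$ as $\phi[a_1|\cdots|a_n]v$, with $\phi\in V_{w_0}^\vee$, $a_i\in\cA(w_{i-1},w_i)$ and $v\in V_{w_n}$. Define a product on $C_n$ by
\[
 \phi[a_1|\cdots|a_n]v\cdot\phi'[a_1'|\cdots|a_n']v'=\pm(\phi\ten\phi')[a_1\boxtimes a_1'|\cdots|a_n\boxtimes a_n'](v\ten v').
\]
It is well defined because $\Sigma$ is closed under $\boxtimes$. Exchanging the two factors conjugates each entry by symmetries, and these cancel across $\ten_\Sigma$. So the product is commutative. The faces and degeneracies are multiplicative, so $C_\bullet$ is a simplicial commutative dg algebra. The shuffle product then makes $C$ a commutative dg algebra.

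The coproduct cuts a string at a vertex $w_i$ and inserts the identity element of $V_{w_i}\ten V_{w_i}^\vee$. The shuffle product of strings of lengths $m$ and $n$ is a signed sum over lattice paths from $(0,0)$ to $(m,n)$. A path with a marked vertex $(i,j)$ amounts to a path to $(i,j)$ and a path from $(i,j)$. The element inserted there is the tensor product of those for $w_i$ and $w'_j$. Hence the coproduct is multiplicative. The counit is evaluation on $C_0$ and zero elsewhere, so it is multiplicative too. This proves that $C$ is a bialgebra satisfying (1).

For (2), we have
\[
 C_0=\omega^\vee\ten_\Sigma\omega=\Sym\Bigl(\bigoplus_{x\in S}V_x^\vee\ten V_x\Bigr),
\]
with the matrix coproduct on generators.

The comodule $F(M)$ is the total complex of $M\ten_\Sigma\cA\ten_\Sigma\cdots\ten_\Sigma\cA\ten_\Sigma\omega$. The same formulae, with the maps $M(w)\ten M'(w')\to(M\boxtimes M')(ww')$ in the first slot, give colinear maps
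\[
 F(M)\ten F(M')\to F(M\boxtimes M').
\]
With the unit $1\mapsto\id_{\one}[\,]1$, these make $F$ lax symmetric monoidal. The augmentation $F(M)\to M\ten_{\cA}\omega$ is monoidal, and is a quasi-isomorphism for cofibrant $M$. Its target is strong monoidal, so $F$ is quasi-strong on cofibrant modules. For a complex $V$, the monoidal quasi-isomorphism $V\to F(V\ten h_{\one})$ is a section of the augmentation. So $F$ induces a morphism of tensor categories over $\cD(k)$, and Corollary \ref{coringcor} gives the equivalence.

Finally, $v\mapsto\id_x[\,]v$ is a colinear section of the quasi-isomorphism $F(h_x)\to V_x$, which gives (3).
\end{proof}

\begin{remark}
The product is that of \cite[Proposition 1.23]{Pri1}. We work relative to $\Sigma$ because in the absolute Hochschild complex, the two orders of multiplication land in summands indexed by $X\boxtimes Y$ and $Y\boxtimes X$. They agree only when those summands are identified by the symmetry.
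\end{remark}

\subsection{The antipode}

\begin{theorem}\label{hopfthm}
Let $k$ have characteristic $0$. Let $\cA$ be a small symmetric monoidal dg category, and let $\omega\co\cA\to\cC_{\dg}(k)$ be quasi-strong with each $\rH^*\omega(X)$ finite-dimensional. Then there is a commutative dg bialgebra $H$ and a tensor equivalence
\[
 \cD(\cA)/\ker\omega\simeq\cD(H)
\]
over $\cD(k)$. If each $h_X$ becomes dualisable in $\cD(\cA)/\ker\omega$, then $H$ can be chosen to be a commutative dg Hopf algebra.
\end{theorem}
\begin{proof}
By Lemmas \ref{finitelemma} and \ref{minlemma}, we may assume that $(\cA,\omega)$ is minimal. The bialgebra $C$ of Proposition \ref{bialgprop} proves the first statement.

Put $s_x=s_{V_x}\in C_0$; these are cocycles of degree $0$. For $I\subset S$, let
\[
 C^I=C[s_x^{-1}:x\in I]=C\ten_{C_0}\Bigl(\bigotimes_{x\in I}O_{V_x}[s_x^{-1}]\ten\bigotimes_{x\notin I}O_{V_x}\Bigr).
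\]
This is a pushout of commutative dg bialgebras, so it is a commutative dg bialgebra. Set $H=C^S$.

We claim that $H$ has an antipode, by an argument of Takeuchi \cite{Tak}. The grading by $n$ extends to $H$ and is respected by the coproduct. The piece $H_0=\bigotimes_xO_{V_x}[s_x^{-1}]$ is a Hopf algebra. Extend its antipode by zero to a linear map $\sigma\co H\to H$. In the convolution algebra $\HHom_k(H,H)$, the element $1-\sigma*\id$ vanishes on $H_0$, so its $(n+1)$th power vanishes on $H_n$. The geometric series therefore inverts $\sigma*\id$. The same applies to $\id*\sigma$, so $\id$ is invertible. Its inverse is a chain map, because the inverse of a cocycle in a dg algebra is a cocycle. This inverse is the antipode.

Now assume the dualisability hypothesis. By Proposition \ref{bialgprop}(3), $V_x$ is dualisable in $\cD(C)$, and hence in every $\cD(C^I)$. Lemma \ref{schurlemma} gives a summand $W_x$ of a tensor power of $V_x$ whose coefficients are divisible by $s_x$. It is dualisable in $\cD(C^I)$. It is also non-zero there, being a non-zero complex with zero differential. By Proposition \ref{locprop}, each map $C^I\to C^{I\cup\{x\}}$ is a Morita equivalence.

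Since $H$ is the colimit of the $C^I$ over finite subsets $I$, Lemma \ref{colimlemma} shows that $C\to H$ is a Morita equivalence. As it is a morphism of bialgebras, $\cD(C)\to\cD(H)$ is a tensor equivalence over $\cD(k)$.
\end{proof}

\begin{remark}
The passage from $C$ to $H$ is modelled on the passage from a matrix bialgebra to functions on $\mathrm{GL}_n$, and on Nori's localisation of his effective motivic bialgebra. Lemma \ref{minlemma} is what makes the determinants cocycles.
\end{remark}

\section{Tannakian equivalence}\label{recogsn}

\subsection{Recognising derived categories of comodules}

\begin{definition}
Let $\cT$ be a linear category with a fibre functor $\omega$. An object $X$ is \emph{finite} if $\rH^*\omega(X)$ is finite-dimensional. A class $\cG$ of objects \emph{carries} $\omega$ if for every $M\in\cT$, every homogeneous class in $\rH^*\omega(M)$ lies in the image of $\rH^*\omega(X)$ for some map $X\to M$ with $X\in\cG$.
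\end{definition}

\begin{lemma}\label{carrylemma}
Suppose that $\omega$ is conservative, and is carried by a full stable subcategory $\cG$ of finite objects. Then $\cG$ is essentially small, and every $M\in\cT$ is the colimit of the filtered diagram $\cG_{/M}\to\cT$.
\end{lemma}
\begin{proof}
Choose an uncountable regular cardinal $\kappa$ such that $\cT$ is $\kappa$-compactly generated and $\omega$ preserves $\kappa$-compact objects. Write a finite object $X$ as a $\kappa$-filtered colimit of $\kappa$-compact objects. Within this diagram, choose a sequence $Y_0\to Y_1\to\cdots$ such that $\rH^*\omega(Y_0)$ surjects onto $\rH^*\omega(X)$ and the kernel of $\rH^*\omega(Y_n)\to\rH^*\omega(X)$ dies in $Y_{n+1}$. This is possible because each kernel has dimension less than $\kappa$. By conservativity $X\simeq\varinjlim Y_n$, so $X$ is $\kappa$-compact. Hence $\cG$ is essentially small.

The category $\cG_{/M}$ has finite colimits, so it is filtered. The map
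\[
 \varinjlim_{X\in\cG_{/M}}\rH^*\omega(X)\longrightarrow\rH^*\omega(M)
\]
is surjective by hypothesis. A class in $\rH^*\omega(X)$ which dies in $M$ lifts to the fibre of $X\to M$, and so comes from some $Y\in\cG$ mapping to that fibre. It then dies in $\mathrm{cone}(Y\to X)\in\cG_{/M}$. So the map is bijective, and conservativity finishes the proof.
\end{proof}

\begin{theorem}\label{recogthm}
Let $\cT$ be a linear category over a field $k$, with a fibre functor $\omega$.
\begin{enumerate}
\item There is a dg coalgebra $C$ with $\cT\simeq\cD(C)$ over $\cD(k)$ if and only if $\omega$ is conservative and carried by the finite objects.
\end{enumerate}
Suppose further that $k$ has characteristic $0$, that $\cT$ is a tensor category, and that $\omega$ is a morphism of tensor categories.
\begin{enumerate}
\setcounter{enumi}{1}
\item There is a commutative dg bialgebra $C$ with a tensor equivalence $\cT\simeq\cD(C)$ over $\cD(k)$ if and only if $\omega$ is conservative and carried by the finite objects.
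\item There is a commutative dg Hopf algebra $H$ with a tensor equivalence $\cT\simeq\cD(H)$ over $\cD(k)$ if and only if $\omega$ is conservative and carried by the dualisable objects.
\end{enumerate}
\end{theorem}
\begin{proof}
The conditions are necessary. The forgetful functor is conservative, and every cocycle of a dg comodule lies in a finite-dimensional dg subcomodule. Over a commutative dg Hopf algebra, that subcomodule has a dual.

For sufficiency, let $\cG$ consist of the finite objects in cases (1) and (2), and of the dualisable objects in case (3). Dualisable objects are finite, so Lemma \ref{carrylemma} applies in all cases. Thus $\cG$ is essentially small and dense in $\cT$.

In case (1), $\mathrm{Ind}(\cG)\to\cT$ is a linear localisation. By \cite{Coh}, the compactly generated linear category $\mathrm{Ind}(\cG)$ is $\cD(\cA)$ for a small dg category $\cA$ with objects in $\cG$, and the fibre functor on it is given by a dg functor $\omega\co\cA\to\cC_{\dg}(k)$. Conservativity gives $\cT\simeq\cD(\cA)/\ker\omega$. Now apply Lemma \ref{finitelemma} and Corollary \ref{coringcor}.

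In cases (2) and (3), $\cG$ contains the unit and is closed under tensor products. Proposition \ref{rectprop} and conservativity give a symmetric monoidal pair $(\cA,\nu)$ and a tensor equivalence $\cT\simeq\cD(\cA)/\ker\nu$ over $\cD(k)$, under which each $h_X$ lands in $\cG$. Now apply Theorem \ref{hopfthm}.
\end{proof}

Applied to $\cD(\cA)/\ker\omega$ with $\cB=k$, part (1) says exactly when the comonad of Theorem \ref{mainthm} can be replaced by a dg coalgebra.

\begin{corollary}\label{rigidcor}
Let $\cT$ be a tensor category over a field of characteristic $0$, generated by a set of compact dualisable objects. For every fibre functor $\omega$, there is a commutative dg Hopf algebra $H$ with a tensor equivalence
\[
 \cT/\ker\omega\simeq\cD(H)
\]
over $\cD(k)$. If $\omega_*$ is the right adjoint of $\omega$, then $H\simeq\omega\omega_*(k)$ as $E_\infty$-algebras.
\end{corollary}
\begin{proof}
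Every object of $\cT$ is a filtered colimit of compact objects, and these are dualisable. The quotient functor is essentially surjective and monoidal, and preserves colimits. So the induced conservative fibre functor is carried by dualisable objects, and Theorem \ref{recogthm}(3) applies.

Passing to the quotient does not change $\omega\omega_*$. The right adjoint of the forgetful functor on $\cD(H)$ is $-\ten H$, which sends $k$ to the algebra $H$.
\end{proof}

\subsection{Examples}

\begin{example}[Motives]\label{motex}
Let $\mathrm{DM}$ be Voevodsky's $\infty$-category of motives over a perfect field, with coefficients in a field $k$ of characteristic $0$. It is generated by compact dualisable objects. A mixed Weil cohomology theory $E$ with coefficients in $k$ defines a fibre functor $\omega_E$ (\cite{CD}, \cite[\S 5]{Iwa1}). Corollary \ref{rigidcor} gives a commutative dg Hopf algebra $H_E$ and a tensor equivalence
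\[
 \mathrm{DM}/\ker\omega_E\simeq\cD(H_E).
\]
So motives modulo homologically acyclic motives form the derived category of representations of an affine dg group scheme. For Betti cohomology, the algebra $H_E\simeq\omega_E\omega_{E*}(k)$ is a strict model for the algebra underlying Ayoub's motivic Hopf algebra \cite{Ayo}.

In \cite[Example 2.22]{Pri1}, a dg bialgebra is obtained for effective motives by replacing $E$ with a formal theory, which is compared with $E$ in the Betti case by Hodge theory. No such replacement is needed here. Our result does not say whether $\ker\omega_E$ contains non-zero compact motives.
\end{example}

\begin{example}[Positive characteristic]\label{charpex}
Let $k$ have characteristic $p>0$, let $\cT$ be the tensor category of functors $BS^1\to\cD(k)$, and let $\omega$ be the fibre at the base point. Then $\omega$ is conservative, and $\cT$ is generated by the compact dualisable object $C_*(S^1;k)$.

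Suppose that there were a tensor equivalence $\cT\simeq\cD(C)$ over $\cD(k)$, with $C$ a commutative dg bialgebra. Then $C\simeq\omega\omega_*(k)\simeq C^*(S^1;k)$ as $E_\infty$-algebras. The Steenrod operation $P^0$ (or $\mathrm{Sq}^0$) fixes the generator of $\rH^1(S^1;\mathbb F_p)$. On a strictly commutative dg algebra, it vanishes in positive degrees \cite{May}. This is a contradiction, so parts (2) and (3) of Theorem \ref{recogthm} fail over $k$.
\end{example}

\begin{example}[Generation is not enough]
Let $\Pi=\bigoplus_{\mathbb N}\mathbb Z$, with augmentation ideal $J\subset k\Pi$. Let $\cT$ be the localising subcategory of $\cD(k\Pi)$ generated by the trivial module, with tensor product $\ten_k$. The forgetful functor is conservative, and $\cT$ is generated by its unit, which is dualisable.

The module $k\Pi/J^2$ lies in $\cT$, and the class $1$ generates an infinite-dimensional submodule. So this class does not come from a finite object, and $\cT$ is not of the form $\cD(C)$ over $\cD(k)$. The carrying conditions in Theorem \ref{recogthm} therefore cannot be weakened to generation under colimits.
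\end{example}

\appendix

\section{DG models for tensor categories}

Here $k$ has characteristic $0$. We use the following results.

\begin{enumerate}
\item[(a)] Every small symmetric monoidal $\infty$-category is obtained from an ordinary symmetric monoidal category by inverting a class of morphisms closed under tensor products \cite{Ara}.
\item[(b)] For a coloured operad in sets, inverting quasi-isomorphisms of strict algebras in $\cC(k)$ gives the $\infty$-category of algebras in $\cD(k)$ \cite[Theorem 4.1.1]{Hin1}.
\item[(c)] For a small symmetric monoidal dg category $\cE$, inverting quasi-isomorphisms of cofibrant commutative monoids in $\cC(\cE)$ gives the $\infty$-category of commutative algebras in $\cD(\cE)$ \cite[Theorem 4.5.4.7]{HA}.
\item[(d)] For a commutative algebra $R$ in a tensor category $\cT$, morphisms $\Mod_R(\cT)\to\cT'$ extending a given $f\co\cT\to\cT'$ correspond to algebra maps $f(R)\to\one$ \cite[\S 4.8.5]{HA}.
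\item[(e)] Let $f\co\cT\to\cT'$ be a morphism of tensor categories whose right adjoint $g$ is conservative, preserves colimits and satisfies the projection formula. Then $\cT'\simeq\Mod_{g(\one)}(\cT)$ under $\cT$ \cite[Proposition 5.29]{MNN}.
\end{enumerate}

The theorem cited in (c) requires the projective model structure to be freely powered, with cofibrant commutative monoids cofibrant as objects. The structure is left proper, and its generating cofibrations have cofibrant domains. The monoid axiom holds because the generating trivial cofibrations are maps from $0$ to contractible modules. By averaging, an $S_n$-equivariant cofibration is a retract of the freely induced one, so every cofibration is a power cofibration. Finally, a cellular commutative monoid is built as a module from shifts of summands of representables, so it is cofibrant.

\begin{proposition}\label{rectprop}
Let $\cT$ be a tensor category with a fibre functor $\omega$. Let $\cG\subset\cT$ be an essentially small dense full subcategory of finite objects, containing the unit and closed under tensor products. Then there are a small symmetric monoidal dg category $\cA$, a strong symmetric monoidal dg functor $\nu\co\cA\to\per_{\dg}(k)$, and a localisation $L\co\cD(\cA)\to\cT$ of tensor categories, such that $\omega L\simeq\nu$ as fibre functors and $L(h_X)\in\cG$ for all $X$.
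\end{proposition}
\begin{proof}
By (a), $\cG$ is obtained by inverting morphisms in an ordinary symmetric monoidal category $\cI$. Together with density, this gives symmetric monoidal localisations $\PSh(\cI)\to\PSh(\cG)\to\cT$. Tensoring with $\cD(k)$ over spaces gives a localisation of tensor categories
\[
 \cD(k\cI)\longrightarrow\cT_k:=\cT\ten\cD(k).
\]
Let $m\co\cT_k\to\cT$ be the action of $\cD(k)$.

The fibre functor on $\cD(k\cI)$ induced by $\omega m$ is determined by the symmetric monoidal functor $\cI\to\cG\to\cD(k)$. Lax symmetric monoidal functors on $\cI$ are algebras over the operad underlying $\cI$. So by (b), this functor is represented by a lax symmetric monoidal functor $\cI\to\cC(k)$, which is necessarily quasi-strong with finite-dimensional cohomology. Lemma \ref{finitelemma} now gives a strong symmetric monoidal $\nu_0\co\cE\to\per_{\dg}(k)$ and a localisation of tensor categories $L_0\co\cD(\cE)\to\cT_k$ with $\omega mL_0\simeq\nu_0$. The functor $mL_0$ sends representables into $\cG$.

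It remains to account for $m$. The category $\cT_k$ consists of modules in $\cT$ over the algebra $k\ten_{\mathbb S}\one$, where $\mathbb S$ is the sphere spectrum. The functor $m$ is extension of scalars along the map $k\ten_{\mathbb S}\one\to\one$ given by the linear structure of $\cT$. Hence $\cT\simeq\Mod_{R_0}(\cT_k)$ for a commutative algebra $R_0$. Let $R$ be the image of $R_0$ under the right adjoint of $L_0$, so that $L_0R\simeq R_0$. Base change of $L_0$ gives a localisation
\[
 L\co\Mod_R(\cD(\cE))\longrightarrow\Mod_{R_0}(\cT_k)\simeq\cT .
\]
By (d), $\omega L$ corresponds to an algebra map $\alpha\co\nu_0(R)\to k$.

Using (c), represent $R$ by a cofibrant commutative monoid in $\cC(\cE)$. The functor $-\ten_{\cE}\nu_0$ is strong monoidal and left Quillen, so $R\ten_{\cE}\nu_0$ is a cofibrant commutative dg algebra. We may therefore represent $\alpha$ by a strict morphism to $k$.

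Let $\cA$ be the dg category of free $R$-modules $R\boxtimes h_X$ for $X\in\cE$, with tensor product $\boxtimes_R$. Let $j\co\cE\to\cA$ send $X$ to $R\boxtimes h_X$, and set
\[
 \nu(M)=(M\ten_{\cE}\nu_0)\ten_{R\ten_{\cE}\nu_0}k .
\]
This is strong symmetric monoidal with $\nu j\cong\nu_0$, so it takes values in $\per_{\dg}(k)$.

Restriction $j^*\co\cD(\cA)\to\cD(\cE)$ is conservative and preserves colimits. We have $j^*j_!h_X=R\boxtimes h_X$, which gives the projection formula on representables and hence in general. By (e), $\cD(\cA)\simeq\Mod_R(\cD(\cE))$. Under this equivalence, the fibre functor $\nu$ extends $\nu_0$ and corresponds to $\alpha$. So $\nu\simeq\omega L$ by (d). Finally, $L(j_!h_X)\simeq mL_0(h_X)$ lies in $\cG$.
\end{proof}

\end{document}
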